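\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}

\title{Sharp controllability conditions for the wave equation with second order memory and a moving control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a wave equation with memory in the principal part, on a compact Riemannian manifold of any dimension and with any kernel of class $C^1$. For a control localized by a continuous function of time and space, we give necessary and sufficient conditions for the exact controllability of the displacement, the velocity and finitely many memory integrals, starting from data of finite energy. When the kernel is an exponential polynomial, the system can be brought to rest if and only if the wave equation without memory is observable and the control visits every point. On the circle, with a constant kernel and a control region moving at velocity $c$, the minimal time is $\ell/\min\{|c|,|1-c|,|1+c|\}$, where $\ell$ is the length of the longest gap in the region. This lowers both the time and the regularity required by Biccari and Micu to their optimal values. The proof combines a high frequency splitting of the adjoint solutions with a uniqueness argument based on finite speed of propagation.
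\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega$ be a smooth compact connected Riemannian manifold, whose boundary $\partial\Omega\subset\Omega$ may be empty, and let $Q:=(0,T)\times\Omega$. The main examples are the closure of a smooth bounded domain of $\RR^d$ and the torus $\TT=\RR/2\pi\ZZ$. We consider the controlled equation
\begin{equation}\label{eq:main}
\begin{cases}
\displaystyle y_{tt}-\Delta y+\int_0^t\big(K(t,s)\Delta y(s)+L(t,s)y(s)\big)\,ds=bu &\text{in }Q,\\
y=0&\text{on }(0,T)\times\partial\Omega,\\
y(0)=y^0,\quad y_t(0)=y^1&\text{in }\Omega.
\end{cases}
\end{equation}
The kernels are defined on $D:=\{0\le s\le t\le T\}$, and we always assume that $K\in C^1(D)$ and $L\in C(D)$. The function $b\in L^\infty(Q)$ localizes the control $u\in L^2(Q)$. The usual choice is $b=\mathbf 1_{\cO}$, where $\cO=\{(t,x)\in Q:x\in\omega(t)\}$ is an open set. We also use continuous functions $b$, for which one can expect conditions that are both necessary and sufficient, as in the case without memory \cite{BG}.

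For $L=0$ and $K(t,s)=k(t-s)$, system \eqref{eq:main} is the basic scalar model of linear viscoelasticity. It has mostly been studied with a fixed control region and with the aim of steering $(y,y_t)$ only; see \cite{Pan} and its references. However, a solution with $y(T)=y_t(T)=0$ can be set in motion again by its past. This led Chaves-Silva, Zhang and Zuazua \cite{CZZ} to the notion of \emph{memory-type null controllability}, in which the memory term has to vanish at time $T$ as well. Since the memory does not travel in space, the control must then move, as had been observed for strongly damped waves in \cite{CRZ,MRR}.

Two earlier results are closest to ours. Biccari and Micu \cite[Theorem 2.3]{BM} treat the case $\Omega=\TT$, $K\equiv M\neq0$, $L=0$, with $\omega(t)=\omega_0-ct$ and $c\notin\{-1,0,1\}$. By the moment method they obtain memory-type null controllability for zero mean data in $H^3\times H^2$, provided that
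\begin{equation}\label{eq:T0}
T>T_0:=2\pi\left(\frac1{|c|}+\frac1{|1-c|}+\frac1{|1+c|}\right).
\end{equation}
They leave open the optimal time and the space of controllable data \cite[Remarks 6.4 and 6.5]{BM}. Their method was carried over to a fractional equation in \cite{BW}.

L\"u, Zhang and Zuazua \cite[Theorem 3.1]{LZZ} work in bounded domains of any dimension, with a memory of order zero, that is, with $K=0$. They introduce a Moving Geometric Control Condition (MGCC) and show that it is sufficient for data in $(H^2\cap H^1_0)\times H^1_0$, if $L\in C^3$ and $L(t,0)L(T,t)\ne0$ for all $t$. They also observe that a change of unknown brings the viscoelastic equation to a form with memory of order zero, and that controllability to rest transfers back when the kernel is a single exponential.

We obtain the following results, all for data of finite energy.
\begin{itemize}
\item For arbitrary $\Omega$, $K$, $L$ and continuous $b$, we characterize the exact controllability of $(y,y_t)$ together with any finite set of memory integrals (Theorem \ref{th:main}).
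\item For positive kernels with a control that is never switched off, and for controllability to rest with any exponential polynomial kernel, the MGCC is sufficient. If $\partial\Omega=\emptyset$ and $b$ is continuous, it is also necessary (Theorem \ref{th:geo}).
\item In the setting of \cite{BM} we find the minimal time (Theorem \ref{th:torus}) and the optimal space of data (Remark \ref{rem:space}).
\end{itemize}

Up to a compact error, an adjoint solution is the sum of a free wave and of a part that does not propagate, and these two parts cannot cancel in the observation. A parabolic counterpart of this splitting is used by Wang, Zhang and Zuazua \cite{WZZ}. We then follow the compactness--uniqueness scheme of Bardos, Lebeau and Rauch \cite{BLR}. For moving regions, the uniqueness step of Le Rousseau, Lebeau, Terpolilli and Tr\'elat \cite{LLTT} relies on invariance under translations in time, which a general kernel destroys. We use instead the operators $\cos(s\sqrt{-\Delta})$, which commute with the equation and move supports by at most $|s|$. A related elimination of modes, through multiplication by the eigenvalues, appears in Pandolfi's work on fixed boundary controls \cite{Pan}.

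Section \ref{sec:setting} contains the functional setting and the statements. Section \ref{sec:adjoint} introduces the adjoint system, whose high frequencies are analyzed in Section \ref{sec:spectral}. The uniqueness argument is given in Section \ref{sec:obs} and the controllability results are proved in Section \ref{sec:control}. In Section \ref{sec:local} we construct localized solutions, which show that our time on the torus cannot be lowered.

\section{Functional setting, well-posedness and main results}\label{sec:setting}

All data are real, unless otherwise stated; complex data are handled through their real and imaginary parts. Let $A=-\Delta$ in $L^2(\Omega)$, with Dirichlet conditions if $\partial\Omega\ne\emptyset$. Let $(\phi_n)_{n\ge1}$ be an orthonormal basis with $A\phi_n=\lambda_n^2\phi_n$ and $0\le\lambda_n\uparrow\infty$. We write $f_n$ for the coefficients of $f$ in this basis, set $\rho_n=(1+\lambda_n^2)^{1/2}$, and denote by $\cH^s$ the space with norm $\|f\|_s^2=\sum\rho_n^{2s}f_n^2$. The energy space is $\cH^1\times\cH^0=H^1_0(\Omega)\times L^2(\Omega)$. A norm without subscript is that of $L^2(Q)$. We put
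\[
\cK v(t)=\int_0^tK(t,s)v(s)\,ds,\qquad \cK^*v(t)=\int_t^TK(s,t)v(s)\,ds,
\]
and define $\cL$ and $\cL^*$ in the same way. By the Neumann series, $(I-\cK)^{-1}$ is the identity plus a Volterra operator with a continuous kernel $R$, the resolvent kernel. The operator $I-\cK^*$ is invertible too, and $(I-\cK^*)^{-1}$ preserves $C^1[0,T]$.

Each Fourier mode leads to an equation of the form
\begin{equation}\label{eq:scalar}
v''+\lambda^2(v-\cK v)+\cL v=\lambda^2g+f,\qquad g\in C^1[0,T],\quad f\in L^2(0,T).
\end{equation}
Two integrations turn it into a Volterra equation of the second kind, so its Cauchy problem is well posed for each $\lambda\geq0$. We need an estimate that is uniform in $\lambda$.

\begin{lemma}\label{lem:energy}
There is $C=C(K,L,T)$ such that, for $\lambda\ge1$, the solutions of \eqref{eq:scalar} satisfy
\[
\max_{[0,T]}\big(|v|+\lambda^{-1}|v'|\big)\le C\Lambda,\qquad
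\Lambda:=|v(0)|+\lambda^{-1}|v'(0)|+\|g\|_{C^1}+\lambda^{-1}\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\kappa(t)=K(t,t)$ and $U=v-\cK v-g$. Differentiating $U$ and substituting $v=U+\cK v+g$ in the term $\kappa v$, we find $U'=v'-\kappa U-F$, where
\[
F(t)=g'(t)+\kappa(t)g(t)+\int_0^t\big(\partial_tK(t,s)+\kappa(t)K(t,s)\big)v(s)\,ds .
\]
Since $v''=-\lambda^2U+f-\cL v$, the function $Z=U+iv'/\lambda$ satisfies
\[
Z'=-i\lambda Z-\frac\kappa2(Z+\overline Z)-F+\frac i\lambda(f-\cL v).
\]
Write $Z=\beta e^{-i\lambda t}a$, with $\beta(t)=\exp\big(-\frac12\int_0^t\kappa\big)$. Then
\begin{equation}\label{eq:a}
a'=-\frac\kappa2e^{2i\lambda t}\,\overline a-e^{i\lambda t}\frac F\beta+\frac{ie^{i\lambda t}}{\lambda\beta}(f-\cL v).
\end{equation}
From $v=(I-\cK)^{-1}(U+g)$ we get $\max_{[0,t]}|v|\le C(\max_{[0,t]}|a|+\|g\|_{C^1})$. Integrating \eqref{eq:a} therefore gives
\[
\max_{[0,t]}|a|\le C\Lambda+C\int_0^t\max_{[0,s]}|a|\,ds .
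\]
By Gronwall's lemma $|a|\le C\Lambda$, and the bounds on $v$ and $v'/\lambda$ follow.
\end{proof}

\begin{theorem}\label{th:wp}
For $(y^0,y^1)\in\cH^1\times\cH^0$ and $u\in L^2(Q)$, system \eqref{eq:main} has a unique solution $y\in C([0,T];\cH^1)\cap C^1([0,T];\cH^0)$. Moreover, $\int_0^Tgy\,dt\in\cH^2$ for every $g\in C^1[0,T]$. Both $y$ and this integral depend continuously on $(y^0,y^1,u)$.
\end{theorem}

\begin{proof}
The coefficient $y_n$ solves \eqref{eq:scalar} with $\lambda=\lambda_n$, $g=0$ and $f=(bu)_n$. By Lemma \ref{lem:energy}, and since only finitely many $\lambda_n$ are smaller than $1$,
\[
\max_{[0,T]}\big(\rho_n|y_n|+|y_n'|\big)\le C\big(\rho_n|y_n^0|+|y^1_n|+\|(bu)_n\|_{L^2(0,T)}\big).
\]
The right-hand side is square summable, which proves the first claim. With $h=(I-\cK^*)^{-1}g$ we have
\[
\lambda_n^2\int_0^Tgy_n\,dt=\lambda_n^2\int_0^Th\,(y_n-\cK y_n)\,dt=\int_0^T\Big(h\big((bu)_n-\cL y_n\big)+h'y_n'\Big)dt-\big[hy_n'\big]_0^T,
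\]
which is square summable as well.
\end{proof}

We fix linearly independent weights $g_1,\dots,g_m\in C^1[0,T]$, $m\ge0$, and denote their span by $\cG$. The final state of a solution is
\[
S:=\Big(y(T),\,y_t(T),\,\int_0^Tg_1y\,dt,\dots,\int_0^Tg_my\,dt\Big)\in Y:=\cH^1\times\cH^0\times(\cH^2)^m .
\]

\begin{definition}\label{def:control}
System \eqref{eq:main} is \emph{$\cG$-exactly controllable} if, from every $(y^0,y^1)\in\cH^1\times\cH^0$, every $S\in Y$ is reached by some $u\in L^2(Q)$. It is \emph{$\cG$-null controllable} if for every $(y^0,y^1)\in\cH^1\times\cH^0$ there is $u\in L^2(Q)$ such that
\begin{equation}\label{eq:null}
y(T)=y_t(T)=0,\qquad\int_0^Tg(t)\Delta y(t)\,dt=0\quad\text{for all }g\in\cG .
\end{equation}
\end{definition}

The first property implies the second. If $L=0$ and $\cG=\Span\{K(T,\cdot)\}$, the second is memory-type null controllability. Suppose now that $L=0$ and $K(t,s)=k(t-s)$, where $k$ is an \emph{exponential polynomial}, that is, a solution of a homogeneous linear differential equation with constant coefficients. Constants and finite Prony series $\sum c_ie^{-\gamma_it}$ are examples. The space
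\begin{equation}\label{eq:Grest}
\cG=\Span\{s\mapsto k(t-s):t\ge T\}
\end{equation}
is then finite dimensional. For this choice, \eqref{eq:null} says exactly that the system is \emph{at rest}: if $u$ is extended by zero, then $y(t)=0$ for all $t\ge T$.

Let us set
\[
\cP:=(I-\cK^*)^{-1}\cG,\qquad I_b:=\{t\in[0,T]:b(t,\cdot)\not\equiv0\},
\]
and introduce three conditions on a continuous function $b$.
\begin{itemize}
\item[(W)] There is $C>0$ such that $\|\varphi(T)\|_0+\|\varphi_t(T)\|_{-1}\le C\|b\varphi\|$ for all solutions of $\varphi_{tt}+A\varphi=0$ with data in $\cH^0\times\cH^{-1}$.
\item[(V)] For every $x\in\Omega$ and every $h\in\cP\setminus\{0\}$, the function $t\mapsto b(t,x)h(t)$ is not identically zero.
\item[(U)] For every $n$, the only $a\in C^2[0,T]$ that vanishes on $I_b$ and satisfies $a''+\lambda_n^2(a-\cK^*a)+\cL^*a\in\cG$ is $a=0$.
\end{itemize}
Condition (W) is the observability of the wave equation without memory, and (V) concerns the vertical lines $(0,T)\times\{x\}$. Condition (U) holds trivially when $I_b$ is dense in $[0,T]$, so it only matters for controls that are switched off during some interval. Our main result is the following.

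\begin{theorem}\label{th:main}
Let $b\in C([0,T]\times\Omega)$.
\begin{enumerate}
\item System \eqref{eq:main} is $\cG$-exactly controllable if and only if {\rm(W)}, {\rm(V)} and {\rm(U)} hold.
\item If it is $\cG$-null controllable, then {\rm(W)} holds, and $b(\cdot,x)h\not\equiv0$ for every $x\in\Omega$ and every $h\in\cP$ with $h(0)\ne0$.
\item Suppose that $\partial\Omega=\emptyset$ and that {\rm(W)}, {\rm(V)} and {\rm(U)} hold. If the data and the target have zero mean, the control can be chosen so that $\int_\Omega bu\,dx=0$ for a.e. $t$.
\end{enumerate}
\end{theorem}

By a \emph{ray} we mean a geodesic $\gamma:[0,T]\to\Omega$ of speed one or, if $\partial\Omega\neq\emptyset$, a generalized geodesic in the sense of Melrose and Sj\"ostrand (see \cite[Section 1]{LLTT}). Following \cite{LZZ}, we say that a relatively open set $\cO\subset Q$ satisfies the \emph{MGCC} if it meets the graph of every ray and every vertical line $(0,T)\times\{x\}$, $x\in\Omega$.

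\begin{theorem}\label{th:geo}
Let $b\in C([0,T]\times\Omega)$ and $\cO=\{(t,x)\in Q:b(t,x)\ne0\}$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $L=0$, $K>0$ on $D$, $\cG=\Span\{K(T,\cdot)\}$, and $I_b$ is dense;
\item[(b)] $L=0$, $K(t,s)=k(t-s)$ with $k\not\equiv0$ an exponential polynomial, and $\cG$ is given by \eqref{eq:Grest};
\item[(c)] $K=0$, $L(T,\cdot)$ is $C^1$ and has no zeros, $\cG=\Span\{L(T,\cdot)\}$, and $I_b$ is dense.
\end{enumerate}
Then the following statements are equivalent:
\begin{enumerate}
\item[(i)] system \eqref{eq:main} is $\cG$-null controllable;
\item[(ii)] system \eqref{eq:main} is $\cG$-exactly controllable;
\item[(iii)] {\rm(W)} holds and $\cO$ meets every vertical line.
\end{enumerate}
If $\partial\Omega=\emptyset$, they are equivalent to the MGCC for $\cO$. If $\partial\Omega\ne\emptyset$ and no ray has a contact of infinite order with $\partial\Omega$, they follow from the MGCC. In both cases the MGCC also implies {\rm(i)} and {\rm(ii)} when $b=\mathbf 1_{\cO}$, with $\cO\subset Q$ relatively open.
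\end{theorem}

Finally, we return to the problem of \cite{BM}. As in that paper, $H^\sigma_p(\TT)$ denotes the functions in $H^\sigma(\TT)$ with zero mean.

\begin{theorem}\label{th:torus}
Let $\Omega=\TT$, $K\equiv M\ne0$, $L=0$ and $b=\mathbf 1_{\omega(t)}$, where $\omega(t)=\omega_0-ct$, the set $\omega_0$ is open and nonempty, and $c\in\RR\setminus\{-1,0,1\}$. Let $\ell\in[0,2\pi)$ be the greatest length of an arc contained in $\TT\setminus\omega_0$, with $\ell=0$ if $\omega_0$ is dense, and put
\[
T^*:=\frac{\ell}{c_*},\qquad c_*:=\min\{|c|,|1-c|,|1+c|\}.
\]
\begin{enumerate}
\item If $T>T^*$, then for every $(y^0,y^1)\in H^1_p(\TT)\times H^0_p(\TT)$ there is $u\in L^2(Q)$ such that $\int_{\omega(t)}u\,dx=0$ for a.e. $t$ and
\begin{equation}\label{eq:nulltorus}
y(T)=y_t(T)=\int_0^Ty_{xx}(t)\,dt=0 .
\end{equation}
\item If $T<T^*$ and $\sigma\ge0$, or if $T=T^*$ and $0\le\sigma<1/2$, there are data in $H_p^{\sigma+1}(\TT)\times H_p^\sigma(\TT)$ for which no $u\in L^2(Q)$ yields \eqref{eq:nulltorus}.
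\end{enumerate}
\end{theorem}

Thus the energy space is controllable exactly when $T>T^*$. Note that $T^*<2\pi/c_*<T_0$, with $T_0$ as in \eqref{eq:T0}. The quotient of the longest gap by the slowest relative speed is familiar from first order hyperbolic systems; see \cite{HO} for an interval and \cite{Sim} for moving regions on the line.

\section{The adjoint system}\label{sec:adjoint}

For $\xi=(p^0,p^1,q_1,\dots,q_m)\in X:=\cH^0\times\cH^{-1}\times(\cH^0)^m$, we consider
\begin{equation}\label{eq:adj}
\begin{cases}
\displaystyle p_{tt}+A(p-\cK^*p)+\cL^*p=\sum_{j=1}^mg_j(t)(1+A)q_j,\\
p(T)=p^0,\quad p_t(T)=p^1 .
\end{cases}
\end{equation}
The function $v(t)=p_n(T-t)$ solves \eqref{eq:scalar} with $\lambda=\lambda_n$, with the kernels $K(T-s,T-t)$ and $L(T-s,T-t)$, and with
\begin{equation}\label{eq:reverse}
g(t)=f(t)=\sum_jq_{j,n}\,g_j(T-t).
\end{equation}
By Lemma \ref{lem:energy}, the map $\xi\mapsto p$ is bounded from $X$ into $C([0,T];\cH^0)\cap C^1([0,T];\cH^{-1})$. It is injective, because the $g_j$ are linearly independent. It also commutes with every bounded function of $A$, acting on $X$ componentwise.

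Multiplying the equation of $y_n$ by $p_n$, integrating by parts and summing over $n$, we obtain
\begin{equation}\label{eq:dual}
\int_Qbu\,p\,dx\,dt=[S,\xi]-\langle y^1,p(0)\rangle+\langle y^0,p_t(0)\rangle,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the duality between $\cH^s$ and $\cH^{-s}$, and
\[
[S,\xi]:=\langle y_t(T),p^0\rangle-\langle y(T),p^1\rangle+\sum_j\Big\langle(1+A)\int_0^Tg_jy\,dt,\;q_j\Big\rangle .
\]
This last pairing identifies $Y$ with the dual of $X$. Let $X_0$ be the set of those $\xi\in X$ whose components are orthogonal to $\ker A$. Recall that $\ker A$ consists of the constants if $\partial\Omega=\emptyset$, and is trivial otherwise.

\begin{lemma}\label{lem:dual}
Let $b\in L^\infty(Q)$.
\begin{enumerate}
\item System \eqref{eq:main} is $\cG$-exactly controllable if and only if there is $C>0$ such that
\begin{equation}\label{eq:obs}
\|\xi\|_X\le C\|bp\|,\qquad\xi\in X .
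\end{equation}
\item Let $\sigma\ge0$. If \eqref{eq:null} can be achieved for all data in $\cH^{\sigma+1}\times\cH^\sigma$ orthogonal to $\ker A$, then there is $C>0$ such that
\begin{equation}\label{eq:obsnull}
\|p(0)\|_{-\sigma}+\|p_t(0)\|_{-\sigma-1}\le C\|bp\|,\qquad\xi\in X_0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity, exact controllability means that $u\mapsto S$ is onto when $y^0=y^1=0$. By \eqref{eq:dual}, this map is the transpose of $\xi\mapsto bp$. Hence it is onto if and only if \eqref{eq:obs} holds.

If $u$ achieves \eqref{eq:null}, then $[S,\xi]=0$ for all $\xi\in X_0$, and \eqref{eq:dual} gives
\[
|\langle y^0,p_t(0)\rangle-\langle y^1,p(0)\rangle|\le\|u\|\,\|bp\| .
\]
The set $\{(p(0),p_t(0)):\xi\in X_0,\ \|bp\|\le1\}$ is thus weakly bounded in $\cH^{-\sigma}\times\cH^{-\sigma-1}$. It is bounded by the Banach--Steinhaus theorem, and \eqref{eq:obsnull} follows by homogeneity.
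\end{proof}

\section{Spectral analysis at high frequencies}\label{sec:spectral}

We use the Riemann--Lebesgue lemma in the following form: if $\Theta$ is a relatively compact subset of $C[0,T]$, then
\begin{equation}\label{eq:RL}
\sup_{\theta\in\Theta}\ \sup_{0\le t\le T}\left|\int_0^te^{i\lambda s}\theta(s)\,ds\right|\longrightarrow0\qquad\text{as }|\lambda|\to\infty .
\end{equation}
This follows by approximating $\Theta$ uniformly with finitely many $C^1$ functions and integrating by parts.

\begin{lemma}\label{lem:asym}
Let $v$ solve \eqref{eq:scalar} with $f=g$, where $g$ belongs to a fixed finite dimensional subspace of $C^1[0,T]$, and assume that $|v(0)|+\lambda^{-1}|v'(0)|+\|g\|_{C^1}\le1$. Let $\psi$ be the solution of
\[
\psi''+\lambda^2\psi=0,\qquad\psi(0)=v(0)-g(0),\quad\psi'(0)=v'(0),
\]
and let $\beta(t)=\exp\big(-\frac12\int_0^tK(s,s)\,ds\big)$. Then, as $\lambda\to\infty$,
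\[
v=(I-\cK)^{-1}g+\beta\psi+o(1),\qquad\lambda^{-1}v'=\lambda^{-1}\beta\psi'+o(1),
\]
uniformly with respect to $t\in[0,T]$ and to the data.
\end{lemma}

\begin{proof}
We keep the notation of the proof of Lemma \ref{lem:energy}. The functions $a$ and $v$ are uniformly bounded, and so is $a'$, by \eqref{eq:a}. Hence the functions $\kappa\overline a$ form a bounded equicontinuous family. The same holds for $F/\beta$, because $g$ stays in a bounded finite dimensional set and $\partial_tK+\kappa K$ is uniformly continuous. Integrating \eqref{eq:a} and using the Arzel\`a--Ascoli theorem and \eqref{eq:RL}, we get $a(t)=a(0)+o(1)$. Therefore
\[
U+\frac i\lambda v'=\beta e^{-i\lambda t}Z(0)+o(1)=\beta\Big(\psi+\frac i\lambda\psi'\Big)+o(1).
\]
The imaginary part is the second claim. For the first, we write
\[
v-(I-\cK)^{-1}g=(I-\cK)^{-1}U=\beta\psi+\int_0^tR(t,s)\beta(s)\psi(s)\,ds+o(1).
\]
Extend $R$ continuously to $[0,T]^2$. The functions $R(t,\cdot)\beta$ form a compact subset of $C[0,T]$, so the last integral is $o(1)$ by \eqref{eq:RL}.
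\end{proof}

We now set
\[
h_j:=(I-\cK^*)^{-1}g_j,\qquad E(t):=\exp\Big(-\frac12\int_t^TK(s,s)\,ds\Big).
\]
The $h_j$ form a basis of $\cP$, and $h_j(T)=g_j(T)$. To each $\xi\in X$ we associate the free wave $\varphi$ given by
\begin{equation}\label{eq:free}
\varphi_{tt}+A\varphi=0,\qquad\varphi(T)=p^0-\sum_jh_j(T)q_j,\quad\varphi_t(T)=p^1 .
\end{equation}

\begin{theorem}\label{th:split}
The linear maps
\[
\xi\mapsto p-E\varphi-\sum_jh_jq_j\in C([0,T];\cH^0),\qquad\xi\mapsto p_t-E\varphi_t\in C([0,T];\cH^{-1})
\]
are compact on $X$. Moreover, if $b\in C([0,T]\times\Omega)$ and $\xi^\nu\rightharpoonup0$ in $X$, then
\begin{equation}\label{eq:pyth}
\|bp^\nu\|^2=\|bE\varphi^\nu\|^2+\Big\|b\sum_jh_jq_j^\nu\Big\|^2+o(1)\qquad\text{as }\nu\to\infty .
\end{equation}
\end{theorem}

\begin{proof}
Let $|\xi_n|^2=(p^0_n)^2+\rho_n^{-2}(p_n^1)^2+\sum_jq_{j,n}^2$, so that $\|\xi\|_X^2=\sum_n|\xi_n|^2$. We apply Lemma \ref{lem:asym} to $p_n(T-t)$, as in \eqref{eq:reverse}. By homogeneity, there is a sequence $\varepsilon_n\to0$, independent of $\xi$, such that
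\begin{equation}\label{eq:modes}
\max_{[0,T]}\Big(\Big|p_n-E\varphi_n-\sum_jh_jq_{j,n}\Big|+\rho_n^{-1}|p_n'-E\varphi_n'|\Big)\le\varepsilon_n|\xi_n| .
\end{equation}
Each of the two maps thus differs from its truncation to the modes $n\le N$ by an operator of norm at most $\sup_{n>N}\varepsilon_n$. This proves compactness.

It follows that $p^\nu=E\varphi^\nu+\sum_jh_jq_j^\nu+o(1)$ in $L^2(Q)$. To obtain \eqref{eq:pyth}, we must show that the cross terms $\int_Qb^2Eh_j\varphi^\nu q_j^\nu$ tend to zero. Since $q_j^\nu$ does not depend on $t$ and is bounded in $L^2(\Omega)$, it suffices to prove that
\[
\int_0^T\theta(t,\cdot)\varphi^\nu(t,\cdot)\,dt\longrightarrow0\quad\text{in }L^2(\Omega),\qquad\text{for every }\theta\in C([0,T]\times\Omega).
\]
By the Stone--Weierstrass theorem and the boundedness of $\varphi^\nu$ in $L^2(Q)$, we may assume that $\theta=\theta_1(t)\theta_2(x)$. The bounded factor $\theta_2$ comes out of the integral. By \eqref{eq:RL}, we have $|\int_0^T\theta_1\varphi_n\,dt|\le\varepsilon'_n|\xi_n|$ with $\varepsilon_n'\to0$. Hence $\xi\mapsto\int_0^T\theta_1\varphi\,dt$ is compact from $X$ into $L^2(\Omega)$, which gives the claim.
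\end{proof}

\section{Invisible solutions and the observability inequality}\label{sec:obs}

In this section $b\in C([0,T]\times\Omega)$. For $\delta>0$ we put $b_\delta:=\max\{|b|-\delta,0\}$, so that
\begin{equation}\label{eq:bdelta}
\|bp\|\le\|b_\delta p\|+C\delta\|\xi\|_X .
\end{equation}
We denote by $\mathsf C_s$ the operator $\cos(s\sqrt A)$.

\begin{lemma}\label{lem:speed}
For each $\delta>0$ there is $\varepsilon>0$ such that, for all $t\in[0,T]$, $f\in L^2(\Omega)$ and $|s|<\varepsilon$,
\[
b(t,\cdot)f=0\quad\Longrightarrow\quad b_\delta(t,\cdot)\,\mathsf C_sf=0 .
\]
\end{lemma}

\begin{proof}
By uniform continuity, there is $\varepsilon>0$ such that $b(t,\cdot)$ has no zeros in the ball $B(x,2\varepsilon)$ whenever $|b(t,x)|>\delta$. For such $x$, the function $f$ vanishes a.e. in that ball. Now $s\mapsto\mathsf C_sf$ solves the wave equation with data $(f,0)$. By finite speed of propagation, it vanishes in $B(x,\varepsilon)$ for $|s|<\varepsilon$.
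\end{proof}

The next theorem reduces observability to the following high frequency property:
\begin{equation}\label{eq:HF}
\xi^\nu\rightharpoonup0\ \text{ in }X\quad\text{and}\quad\|bp^\nu\|\to0\qquad\Longrightarrow\qquad\|\xi^\nu\|_X\to0 .
\end{equation}

\begin{theorem}\label{th:CU}
If \eqref{eq:HF} and {\rm(U)} hold, then so does the observability inequality \eqref{eq:obs}.
\end{theorem}

\begin{proof}
\emph{Step 1: finite dimension.} Let $P_N$ be the projection of $X$ on the first $N$ modes. There is $N$ such that
\[
\|\xi\|_X\le N\big(\|bp\|+\|P_N\xi\|_X\big),\qquad\xi\in X .
\]
Otherwise we could find unit vectors $\xi^\nu$ with $\|bp^\nu\|+\|P_\nu\xi^\nu\|_X<1/\nu$. They would tend weakly to zero, contradicting \eqref{eq:HF}. By \eqref{eq:bdelta}, for all small $\delta>0$ we also have
\[
\|\xi\|_X\le2N\big(\|b_\delta p\|+\|P_N\xi\|_X\big).
\]
Thus $P_N$ is injective on $\cN_\delta:=\{\xi\in X:b_\delta p=0\}$, and this space has finite dimension.

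\emph{Step 2: reduction to one eigenvalue.} Suppose that $bp=0$. By continuity, $b(t,\cdot)p(t)=0$ for every $t$. Fix a small $\delta$. The solution of \eqref{eq:adj} with data $\mathsf C_s\xi$ is $\mathsf C_sp$, so Lemma \ref{lem:speed} gives
\begin{equation}\label{eq:orbit}
\mathsf C_s\xi\in\cN_\delta,\qquad|s|<\varepsilon .
\end{equation}
Write $\xi=\sum_\mu\xi_{(\mu)}$, where $\mu$ runs over the distinct values of $\lambda_n$ and $\xi_{(\mu)}$ is the projection of $\xi$ on $\ker(A-\mu^2)$. Then $\mathsf C_s\xi=\sum_\mu\cos(s\mu)\,\xi_{(\mu)}$.

Let $\mu_1,\dots,\mu_r\geq0$ be distinct values with $\xi_{(\mu_j)}\ne0$. The functions $s\mapsto\cos(s\mu_j)$ are linearly independent on $(-\varepsilon,\varepsilon)$. Hence this interval contains points $s_1,\dots,s_r$ for which the matrix $(\cos(s_i\mu_j))_{i,j}$ is invertible. Projecting on the $r$ eigenspaces, we see that the vectors $\mathsf C_{s_i}\xi$ are linearly independent. By \eqref{eq:orbit}, $r\le\dim\cN_\delta$.

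So only finitely many $\xi_{(\mu)}$ are nonzero. Taking all of them and inverting the same matrix, we find that each $\xi_{(\mu)}$ is a linear combination of the $\mathsf C_{s_i}\xi$, and therefore lies in $\cN_\delta$. Letting $\delta\to0$, we conclude that the corresponding solution $p_{(\mu)}$ satisfies $bp_{(\mu)}=0$.

\emph{Step 3: uniqueness.} For $t\in I_b$, the function $p_{(\mu)}(t)\in\ker(A-\mu^2)$ vanishes on the nonempty open set $\{b(t,\cdot)\ne0\}$. By unique continuation for second order elliptic equations \cite[Section 17.2]{Hor} and the connectedness of $\Omega$, it is identically zero. Thus every coefficient $p_n$ vanishes on $I_b$. By \eqref{eq:adj} and (U), $p_n=0$ for all $n$, and hence $\xi=0$.

\emph{Step 4: conclusion.} If \eqref{eq:obs} were false, there would be unit vectors $\xi^\nu$ with $\|bp^\nu\|\to0$. A subsequence converges weakly to some $\xi$ with $bp=0$, and $\xi=0$ by Steps 2 and 3. This contradicts \eqref{eq:HF}.
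\end{proof}

\section{Proofs of the controllability results}\label{sec:control}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Sufficiency in (1).} By (V), the matrix
\[
\Gamma(x)=\Big(\int_0^Tb(t,x)^2h_i(t)h_j(t)\,dt\Big)_{i,j}
\]
is positive definite for every $x$. It depends continuously on $x$ in the compact set $\Omega$, so
\[
\sum_j\|q_j\|_0^2\le C\Big\|b\sum_jh_jq_j\Big\|^2 .
\]
Let $\xi^\nu\rightharpoonup0$ and $\|bp^\nu\|\to0$. By \eqref{eq:pyth}, we get $\|q_j^\nu\|_0\to0$ and $\|b\varphi^\nu\|\to0$. Then (W) and \eqref{eq:free} give $\|\xi^\nu\|_X\to0$. This is \eqref{eq:HF}, and we conclude by Theorem \ref{th:CU} and Lemma \ref{lem:dual}.

\emph{Proof of (2).} By Lemma \ref{lem:dual}, inequality \eqref{eq:obsnull} holds with $\sigma=0$. Let $\varphi^\nu$ be free waves whose data at time $T$ tend weakly to zero in $\cH^0\times\cH^{-1}$, and such that $\|b\varphi^\nu\|\to0$. Their components in $\ker A$ tend strongly to zero, so we may remove them. Take $\xi^\nu=(\varphi^\nu(T),\varphi_t^\nu(T),0,\dots,0)\in X_0$. By Theorem \ref{th:split}, $\|bp^\nu\|\to0$, and by \eqref{eq:obsnull} and Theorem \ref{th:split} again,
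\[
E(0)\big(\|\varphi^\nu(0)\|_0+\|\varphi_t^\nu(0)\|_{-1}\big)=\|p^\nu(0)\|_0+\|p_t^\nu(0)\|_{-1}+o(1)\longrightarrow0 .
\]
Hence the data of $\varphi^\nu$ tend strongly to zero. This proves \eqref{eq:HF} for the system with $K=L=0$ and $m=0$. In particular $b\not\equiv0$, so $I_b$ contains an interval and (U) holds for that system. Theorem \ref{th:CU}, applied to it, is exactly (W).

Now fix $x\in\Omega$ and $h=\sum_jc_jh_j\in\cP$. Choose $f^\nu\in L^2(\Omega)$ of norm one, orthogonal to $\ker A$ and supported in $B(x,1/\nu)$. Then $f^\nu\rightharpoonup0$. For
\[
\xi^\nu=(h(T)f^\nu,0,c_1f^\nu,\dots,c_mf^\nu)\in X_0
\]
the free wave \eqref{eq:free} is zero, so $p^\nu=hf^\nu+o(1)$ in $C([0,T];\cH^0)$. Consequently,
\begin{equation}\label{eq:vertical}
\|bp^\nu\|^2\to\int_0^Tb(t,x)^2h(t)^2\,dt,\qquad\|p^\nu(0)\|_0\to|h(0)|,\qquad\|\xi^\nu\|_X^2\ge\sum_jc_j^2 .
\end{equation}
By \eqref{eq:obsnull}, the integral is positive if $h(0)\ne0$.

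\emph{Necessity in (1).} Condition (W) follows from (2), and (V) from \eqref{eq:obs} and \eqref{eq:vertical}. If $a\neq0$ violates (U), then $p=a(t)\phi_n$ is a nonzero solution of \eqref{eq:adj} with $bp=0$, contrary to \eqref{eq:obs}.

\emph{Proof of (3).} Let $\Pi$ be the orthogonal projection of $L^2(Q)$ that projects $u(t)$, for each $t$, on the span of $b(t,\cdot)$ in $L^2(\Omega)$. The required constraint is $\Pi u=0$. We claim that
\begin{equation}\label{eq:obsmean}
\|\xi\|_X\le C\|(I-\Pi)(bp)\|,\qquad\xi\in X_0 .
\end{equation}
Suppose first that $\xi\in X_0$ and $(I-\Pi)(bp)=0$. For a.e. $t$ there is a constant $\alpha(t)$ such that $b(t,\cdot)(p(t)-\alpha(t))=0$. Since $\mathsf C_s$ fixes the constants, Lemma \ref{lem:speed} gives $b_\delta(\mathsf C_sp-p)=0$ for $|s|<\varepsilon$. For small $\delta$, inequality \eqref{eq:obs} remains true with $b_\delta$ in place of $b$, by \eqref{eq:bdelta}. Hence $\mathsf C_s\xi=\xi$ for $|s|<\varepsilon$. This forces the components of $\xi$ to lie in $\ker A$, so $\xi=0$.

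If \eqref{eq:obsmean} were false, there would therefore be unit vectors $\xi^\nu\rightharpoonup0$ in $X_0$ with $\|(I-\Pi)(bp^\nu)\|\to0$. For each $t$ we have $p^\nu(t)\rightharpoonup0$, and $\Pi$ acts at time $t$ as a projection of rank at most one. By dominated convergence, $\|\Pi(bp^\nu)\|\to0$. Thus $\|bp^\nu\|\to0$, which contradicts \eqref{eq:obs} and proves the claim.

By \eqref{eq:dual} and \eqref{eq:obsmean}, a suitable $u\in\ker\Pi$ makes the functional $[S,\cdot]$ equal to any prescribed element of the dual of $X_0$. This fixes all the nonconstant modes of $S$. The mean of $y$ solves \eqref{eq:scalar} with zero data and zero right-hand side, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:geo}]
We know that (ii) implies (i). By Theorem \ref{th:main}, the implications (i)$\Rightarrow$(iii)$\Rightarrow$(ii) follow from two facts:
\begin{itemize}
\item some $h\in\cP$ satisfies $h(0)\neq0$;
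\item if $\cO$ meets every vertical line, then (V) and (U) hold.
\end{itemize}
In case (a), $\cP$ is spanned by the positive function $\sum_{i\ge0}(\cK^*)^iK(T,\cdot)$. In case (c), it is spanned by $L(T,\cdot)$. In both cases the generator has no zeros and $I_b$ is dense, so the two facts are clear.

In case (b), $\cG$ is invariant under differentiation, since it is finite dimensional and contains the difference quotients of $k(t-\cdot)$ with respect to $t$. For $h\in C^1[0,T]$ we have
\[
(\cK^*h)'=\cK^*h'-h(T)\,k(T-\cdot),\qquad k(T-\cdot)\in\cG .
\]
It follows that $\cP$ is invariant under differentiation. So is the space of all $a$ with $a''+\lambda_n^2(a-\cK^*a)\in\cG$, whose elements are smooth by this equation. These spaces are finite dimensional, so they consist of exponential polynomials. A nonzero exponential polynomial cannot vanish on an interval, which gives the second fact. It cannot vanish at $0$ together with all its derivatives, which gives the first.

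It remains to relate (W) to the rays. We use the following result \cite[Theorems 1.8 and 1.8$'$]{LLTT}. Assume that no ray has a contact of infinite order with $\partial\Omega$, and let $\cO'$ be a relatively open subset of $(0,T')\times\Omega$, with $T'<T$, that meets the graph of every ray. Then
\[
\|\varphi(0)\|_0+\|\varphi_t(0)\|_{-1}\le C\|\varphi\|_{L^2(\cO')}
\]
for all free waves with data orthogonal to $\ker A$.

Suppose that $\cO$ satisfies the MGCC. The rays form a compact subset of $C([0,T];\Omega)$, by the continuity of the generalized flow (see \cite[Section 24.3]{Hor}). Hence, for small $\delta$, the set $\cO'=\{0<t<T-\delta,\ |b|>\delta\}$ still meets the graph of every ray. The result just quoted gives \eqref{eq:HF} for the system with $K=L=0$ and $m=0$, and Theorem \ref{th:CU} gives (W).

Conversely, let $\partial\Omega=\emptyset$ and suppose that $b$ vanishes on the graph of a ray. The Gaussian beam construction \cite{Ral} provides free waves $\varphi^\nu$, with data of norm one in $\cH^0\times\cH^{-1}$, whose $L^2$ norm outside any given neighborhood of that graph tends to zero. Since $b$ is continuous, $\|b\varphi^\nu\|\to0$, and (W) fails.

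Finally, given a relatively open set $\cO\subset Q$, let $\tilde b$ be the distance to its complement in $[0,T]\times\Omega$. This function is continuous and $\{\tilde b\neq0\}=\cO$. If $u$ is a control for $\tilde b$, then $\tilde bu$ is a control for $\mathbf 1_{\cO}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:torus}\,(1)]
We are in case (b) of Theorem \ref{th:geo}, with $k\equiv M$, and $\cG$ consists of the constants. The rays and the vertical lines are the curves $x_0+vt$ with $v\in\{-1,0,1\}$. Such a curve lies in $\omega(t)$ at time $t$ if and only if $x_0+(c+v)t\in\omega_0$. As $t$ runs over $(0,T)$, this last point travels a distance $|c+v|T\ge c_*T>\ell$, so it enters $\omega_0$. Hence the MGCC holds, and (W), (V) and (U) are satisfied by the function $\tilde b$ of the previous proof. Theorem \ref{th:main}\,(3) provides a control $u$ for $\tilde b$ with $\int_\TT\tilde bu\,dx=0$, and $\tilde bu$ is the required control.
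\end{proof}

\begin{remark}\label{rem:space}
No datum outside the energy space can be controlled with $u\in L^2(Q)$. Indeed, let $y^0,y^1\in\bigcup_s\cH^s$, define $y$ mode by mode, and suppose that $y(T)=y_t(T)=0$. For finite sums $\xi$ with all $q_j=0$, identity \eqref{eq:dual} gives
\[
|\langle y^0,p_t(0)\rangle-\langle y^1,p(0)\rangle|\le C\|\xi\|_X .
\]
By \eqref{eq:modes}, the map $(p_n^0,p_n^1/\lambda_n)\mapsto(p_n(0),p_n'(0)/\lambda_n)$ is $E(0)$ times a rotation, up to $o(1)$. Its inverse is thus uniformly bounded for large $n$, and it follows that $(y^0,y^1)\in\cH^1\times\cH^0$.
\end{remark}

\begin{remark}
It is asserted in \cite[Remark 4.13]{BM} that, for some velocities $c$, the absence of a spectral gap makes certain data of finite energy uncontrollable in any time. Theorem \ref{th:torus} shows that this does not happen for controls in $L^2(\cO)$. The close eigenvalues found there belong to eigenfunctions $e^{imx}$ and $e^{in_mx}$ with $|m-n_m|\to\infty$, and these are almost orthogonal on $\omega_0$.
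\end{remark}

\begin{remark}
For $L=0$ and $\cG=\Span\{K(T,\cdot)\}$, the space $\cP$ is spanned by $R(T,\cdot)$. Let $b$ be continuous with $I_b$ dense, and let $K\in C^1(D)$ be any kernel with $R(T,0)\ne0$. By Theorem \ref{th:main}, memory-type null controllability holds if and only if (W) holds and each point of $\Omega$ is visited by the control at some time $t$ with $R(T,t)\ne0$. So it is the resolvent kernel that determines when the control has to pass.

Case (c) of Theorem \ref{th:geo} shows that, for a control that is never switched off, the hypotheses $L\in C^3$ and $L(t,0)\ne0$ of \cite{LZZ} are unnecessary, as the authors expected. It also lowers the regularity of the data by one derivative.
\end{remark}

\section{Localized solutions and the minimal time}\label{sec:local}

We now place ourselves in the setting of Theorem \ref{th:torus}. We construct exact solutions of \eqref{eq:adj} that concentrate on the line which is slowest with respect to the control. They are complex valued, which does not affect \eqref{eq:obsnull}.

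\begin{proof}[Proof of Theorem \ref{th:torus}\,(2)]
Let $n\ge1$ and let $\mu$ be a root of $\mu^3+n^2\mu-Mn^2=0$, the characteristic equation of \cite{BM}. Then $\mu\neq0$, and $p=e^{-\mu t}e^{inx}$ satisfies
\[
p_{tt}+n^2\Big(p-M\int_t^Tp\,ds\Big)=Mn^2\mu^{-1}e^{-\mu T}e^{inx}.
\]
The right-hand side does not depend on $t$, so $p$ solves \eqref{eq:adj} with data in $X_0$. Setting $\mu=nz$, we get $z^3+z=M/n$. The polynomial $z^3+z$ has the simple roots $iv$, with $v\in\{-1,0,1\}$. By the implicit function theorem, for each such $v$ and all large $n$ there is a root
\[
\mu=ivn+\eta_v(1/n),
\]
where $\eta_v$ is holomorphic near $0$.

Choose $v$ with $|c+v|=c_*$. Since $0<T\le T^*$, we can choose $x_0$ so that the segment $x_0+(c+v)[0,T]$ lies in an arc of $\TT\setminus\omega_0$ of length $\ell$ and has the same midpoint. Then
\begin{equation}\label{eq:dist}
\dist\big(x_0+vt,\omega(t)\big)\ge d(t):=\frac{\ell-c_*T}2+c_*\min\{t,T-t\}.
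\end{equation}
Fix a nonzero $\chi\in C_c^\infty(1,2)$ and, for large $N$, put
\[
p^N(t,x)=\sum_n\chi(n/N)\,e^{-t\eta_v(1/n)}\,e^{in(x-x_0-vt)} .
\]
This is a solution of \eqref{eq:adj} with data in $X_0$, and
\begin{equation}\label{eq:lower}
\|p^N(0)\|_{-\sigma}\ge C^{-1}N^{1/2-\sigma}.
\end{equation}
The functions $\tau\mapsto\chi(\tau)e^{-t\eta_v(1/(N\tau))}$ are bounded in every $C^r$, uniformly in $N$ and $t\in[0,T]$. Hence the differences of order $r$ of the coefficients of $p^N$ are $O(N^{-r})$. Summing by parts $r$ times, we obtain
\[
|p^N(t,x)|\le C_rN\big(1+N\dist(x,x_0+vt)\big)^{-r}.
\]
Together with \eqref{eq:dist}, this gives, for every $r\ge2$,
\[
\|bp^N\|^2\le C_r\int_0^TN\big(1+Nd(t)\big)^{1-2r}\,dt .
\]
If $T<T^*$, then $d$ has a positive lower bound, and $\|bp^N\|$ decays faster than any power of $N$. If $T=T^*$, the integral is bounded independently of $N$. In view of \eqref{eq:lower}, inequality \eqref{eq:obsnull} fails for all $\sigma\geq0$ in the first case, and for $\sigma<1/2$ in the second. Lemma \ref{lem:dual} completes the proof.
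\end{proof}

\begin{remark}
The following questions are not settled here.
\begin{enumerate}
\item On the torus, $T^*$ is the infimum of the control times for every $\sigma\geq0$. We do not decide whether it is attained when $\sigma\ge1/2$.
\item For $b=\mathbf 1_\cO$, controllability passes to every continuous function larger than $b$. If $\partial\Omega=\emptyset$, Theorem \ref{th:geo} therefore shows, in its three cases, that $\overline\cO$ must meet every ray and every vertical line over $[0,T]$. We do not treat in general the case where $\overline\cO$ does so but $\cO$ does not. Sharp cut-offs are delicate even without memory; see the example of the half-sphere in \cite[Section 1.1]{LLTT}, and \cite{HX} for measurable sets.
\item For a convolution kernel that is not an exponential polynomial, bringing the system to rest involves in general infinitely many memory integrals. Theorem \ref{th:main} covers any finite number of them.
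\end{enumerate}
\end{remark}

\end{document}
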